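# The communication cost of avoiding superefficiency in distributed isotonic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banerjee and Durot showed that $L$ servers holding $N$ observations can reproduce the risk bound and the Chernoff limit of the global isotonic estimator by sending slightly more than $LN^{1/3}$ real numbers. We determine how much communication is needed to estimate the inverse regression function at a given level. With $r$ rounds, the order $L^{1+1/(4^r-1)}$ bits is necessary and sufficient for the uniform rate $N^{-1/3}$. This holds when $L$ lies between a power of $\log N$ and $N^{2/3}/\log N$, and we also find the minimax rate below the threshold. An arbitrarily slowly diverging extra factor gives asymptotic equivalence with the global estimator. The upper bounds need no restriction on the number or sizes of sub-populations, and no moment of order above two.

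## 1. Setting and previous results

Independent pairs $(X_i,Y_i)$, $1\le i\le N$, are stored on $L\le N$ servers under an arbitrary nonrandom allocation. The covariate $X_i$ has a density $f_i$ on $[0,1]$, and
$$Y_i=\mu(X_i)+\varepsilon_i,\qquad E[\varepsilon_i\mid X_i]=0,\qquad \sigma_i^2(x)=E[\varepsilon_i^2\mid X_i=x].$$
The $N$ laws may all differ and may depend on $N$. Given a level $a\in[\mu(1),\mu(0)]$, the target is $\theta=\mu^{-1}(a)$. Write
$$h=N^{-1/3},\qquad n=N/L,\qquad \Lambda=\log N.$$

**Assumption A.** For a constant $\Gamma\ge2$ we have $\Gamma^{-1}\le N^{-1}\sum_i f_i\le\Gamma$, $\ \sigma_i^2\le\Gamma$, $\ |\mu|\le\Gamma$, and
$$\Gamma^{-1}(y-x)\le\mu(x)-\mu(y)\le\Gamma(y-x)\qquad(x<y).$$

**Assumption B** (used only for limit laws). The function $\mu$ is fixed and is $C^1$ near a point $t\in(0,1)$, and $a=a_N\to\mu(t)$. As $N\to\infty$ and $x\to t$,
$$N^{-1}\sum_i f_i(x)\to f_\infty,\qquad N^{-1}\sum_i f_i(x)\sigma_i^2(x)\to\sigma_\infty^2>0.$$
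The conditional laws of $\varepsilon_i^2$ given $X_i=x$ are uniformly integrable over $N,i,x$.

Put $c_\infty=\big(2\sigma_\infty/(f_\infty|\mu'(t)|)\big)^{2/3}$. Let $\mathbb Z=\arg\max_u\{W(u)-u^2\}$ be Chernoff's variable, where $W$ is a two-sided Brownian motion.

Let $\hat\mu_{\rm gl}$ be the nonincreasing least squares estimator computed from all the data. Its inverse $\hat\theta_{\rm gl}$ at level $a$ is the largest maximiser over $\{0,X_1,\dots,X_N\}$ of
$$G(u)=\sum_i(Y_i-a)\mathbf 1\{X_i\le u\}.$$

In each round of an *$r$-round protocol*, the servers simultaneously send prefix-free binary messages to a centre. The centre may broadcast between rounds, and shared randomness is allowed. The *cost* is the supremum over the model of the expected total number of bits. Our upper bounds count every server's copy of each broadcast. Our lower bound lets every server see all earlier rounds for free.

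**Previous results.** Banerjee, Durot and Sen [1] showed that averaging local isotonic estimators is superefficient: its normalised maximal risk diverges with $L$.

Banerjee and Durot [2] isotonise a pooled regressogram with $K\gg N^{1/3}$ bins, which requires $2LK$ real numbers. They prove uniform mean squared error $O(N^{-2/3})$ and the Chernoff limit, for both $\theta$ and $\mu(t)$ (Theorems 3.1 and 3.5–3.7 of the arXiv version). They require the data to consist of i.i.d. sub-populations, each of size $\gg N^{2/3}\Lambda^3$. Except for the risk bound for $\theta$, they also require moments of some order $p>2$. To my knowledge this is the best previous result for the problem, and no matching communication lower bound was known.

Bit-constrained rates for estimating a whole smooth function are known [3–6]. Chen, Jing, Liu and Zhang [7] give a multi-round smoothing method for the maximum score problem. Interaction is known to help in sparse mean estimation [8] and in two-party density estimation [9]. These results do not determine the cost of estimating $\mu^{-1}(a)$.

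## 2. New results

Fix $r\ge1$. Constants $c,C>0$ depend only on $\Gamma$ and $r$, and $N$ is large in terms of these. For a budget $B$, define
$$B_r=L^{1+1/(4^r-1)},\qquad w_j=n^{-1/3}B^{-(1-4^{-j})/3}\quad(0\le j\le r).$$
Then
$$nw_0^3=1,\qquad nBw_j^4=w_{j-1},\qquad w_{j-1}/w_j=B^{4^{-j}}. \tag{1}$$
Also $w_r\ge h$ when $B\le B_r$, with equality at $B=B_r$.

**Theorem 1 (upper bound).** Suppose Assumption A holds and $L\ge\Lambda^{4^{r+1}}$.

(a) If $L\Lambda^2\le B\le B_r$, there is an $r$-round protocol of cost at most $CB$ such that
$$P(|\hat\theta-\theta|>xw_r)\le Cx^{-3}\qquad(x>0).$$
In particular $E(\hat\theta-\theta)^2\le Cw_r^2$.

(b) If $16\le q\le\Lambda$, there is an $r$-round protocol of cost at most $Cq^3B_r$ satisfying the same bounds with $h$ in place of $w_r$. If Assumption B holds and $q\to\infty$, however slowly, then
$$N^{2/3}E(\hat\theta-\hat\theta_{\rm gl})^2\to0,\qquad N^{1/3}(\hat\theta-\theta)\Rightarrow c_\infty\mathbb Z.$$

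The protocols do not need to know $\Gamma$. Smaller $L$ is handled by adding empty servers, which gives a total cost polylogarithmic in $N$.

**Theorem 2 (lower bound).** Suppose each server has $n$ i.i.d. observations with uniform covariates and independent $N(0,1)$ errors. Let $a=0$. Let $\mathcal M$ be the class of smooth $\mu$ with $|\mu|\le1$, $-2\le\mu'\le-1/2$, and a zero in $[1/4,3/4]$. If $L\le N^{2/3}/\Lambda$ and $B\ge L$, then every $r$-round protocol of cost at most $B$ on $\mathcal M$ satisfies
$$\sup_{\mu\in\mathcal M}P_\mu\big(|\hat\theta-\theta|\ge c\max\{h,w_r\}\big)\ge\tfrac14.$$

Thus, for $\Lambda^{4^{r+1}}\le L\le N^{2/3}/\Lambda$ and $B\ge CL\Lambda^2$, the minimax root mean squared error has exact order
$$\boxed{\ \max\big\{N^{-1/3},\ (N/L)^{-1/3}B^{-(1-4^{-r})/3}\big\}.\ }$$

The thresholds for one, two and three rounds are $L^{4/3}$, $L^{16/15}$ and $L^{64/63}$ bits. One round already saves a factor $(N/L)^{1/3}$ over [2], even if each real number there is counted as one bit. In this range of $L$, the divergence of maximal risk found in [1] for averaging occurs for every $r$-round protocol of cost $o(B_r)$.

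The direct problem is easier, because the relevant location is known in advance. For a finite grid $\mathcal G\subset[0,1]$ containing $0$ and $1$, the isotonised regressogram is
$$\hat\mu_{\mathcal G}(t)=\min_{u\in\mathcal G,\,u<t}\ \max_{v\in\mathcal G,\,v\ge t}\operatorname{Av}\{Y_i:u<X_i\le v\},$$
where Av denotes the average. Set it to $0$ if some cell is empty.

**Theorem 3 (direct problem).** Suppose Assumption A holds, $t\in[h,1-h]$ and $q\ge1$. Suppose every cell $I$ of $\mathcal G$ satisfies
$$N^{-1/2}\le|I|\le(h+\operatorname{dist}(I,t))/q.$$
Then $E(\hat\mu_{\mathcal G}(t)-\mu(t))^2\le Ch^2$. If Assumption B holds and $q\to\infty$, then
$$\hat\mu_{\mathcal G}(t)-\hat\mu_{\rm gl}(t)=o_P(h),\qquad N^{1/3}(\hat\mu_{\mathcal G}(t)-\mu(t))\Rightarrow|\mu'(t)|c_\infty\mathbb Z.$$
For $q\le\Lambda$, these conclusions are attained in one round at cost $O(qL\Lambda^2)$.

**Scope.** The communication savings concern a prescribed level or point, whereas the summaries of [2] serve all points at once. Their uniform grid, with $N^{1/3}\ll K\le N^{1/2}$, satisfies the hypothesis of Theorem 3 at every $t$. So their own estimator needs neither the sub-population condition nor the higher moments. We do not decide whether the diverging factor in Theorem 1(b) is necessary.

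## 3. Preliminaries and proof of Theorem 3

Assign each observation independently and uniformly to one of five *folds*. The *design* consists of the covariates and these labels. Call it *regular* if every interval $I\subset[0,1]$ with $|I|\ge N^{-1/2}$ contains between $cN|I|$ and $CN|I|$ points of each fold.

Cut $[0,1]$ into $\lceil3\sqrt N\rceil$ equal cells. Each fold's count in a cell is a sum of independent Bernoulli variables with mean of order $\sqrt N$. By Chernoff's bound, the design is regular with probability at least $1-e^{-c\sqrt N}$.

Given any design, all expected costs and squared errors below are at most polynomial in $N$, and estimates of $\theta$ lie in $[0,1]$. Irregular designs therefore contribute negligibly. **The finite-sample bounds in Sections 3–5 are proved conditionally on a regular design.**

**Lemma 1.** Fix $u_0\in[0,1]$ with $|u_0-\theta|\le w$, where $w\ge h$. There is a constant $C_1$ such that, for $z\ge C_1w$, with probability at least $1-C(h/z)^3$,
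$$G(u)\le G(u_0)-cNz^2\quad\text{for all }u\in[0,1]\text{ with }z<|u-\theta|\le2z.$$
The same holds if $G$ is computed from one fold.

*Proof.* Let $\bar G=EG$. Between $\theta$ and such a $u$, the values $\mu(X_i)-a$ have one sign, and at least $cNz$ of them have modulus at least $z/(2\Gamma)$. Hence $\bar G(\theta)-\bar G(u)\ge cNz^2$. On the other hand, $\bar G(\theta)-\bar G(u_0)\le CNw^2$.

There are at most $CNz$ points within $2z$ of $\theta$. By Kolmogorov's inequality, the oscillation of $G-\bar G$ there exceeds a given small multiple of $Nz^2$ with probability at most $C/(Nz^3)$. ∎

Summing over dyadic $z$ gives
$$P(|\hat\theta_{\rm gl}-\theta|>xh)\le Cx^{-3}. \tag{2}$$

**Lemma 2.** Under Assumptions A and B, $(\hat\theta_{\rm gl}-\theta)/h\Rightarrow c_\infty\mathbb Z$.

Moreover, let $\theta'$ maximise $G+\Delta$ over a possibly random grid, with $\theta'-\theta=O_P(h)$. Suppose that for each fixed $M$, on $[\theta-Mh,\theta+Mh]$, the grid comes within $o_P(h)$ of every point and $\max|\Delta|=o_P(N^{1/3})$. Then $\theta'-\hat\theta_{\rm gl}=o_P(h)$.

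*Proof.* Put $Z_N(u)=N^{-1/3}\{G(\theta+hu)-G(\theta)\}$. Given the design, this process has independent increments.

The conditional mean and variance of $Z_N(u)$ converge in probability to $-f_\infty|\mu'(t)|u^2/2$ and $\sigma_\infty^2|u|$. Indeed, their expectations converge by Assumption B, and their variances are $O(N^{-2/3})$. Both are monotone on each side of $0$, so the convergence is locally uniform. Uniform integrability gives Lindeberg's condition. The functional central limit theorem for independent triangular arrays now gives, in the locally uniform topology,
$$Z_N\Rightarrow Z,\qquad Z(u)=\sigma_\infty W(u)-f_\infty|\mu'(t)|u^2/2.$$

Almost surely $Z$ has a unique maximiser on $\mathbb R$, and on any fixed compact interval [10, Lemma 2.6]. The first claim follows from (2), the argmax continuous mapping theorem and Brownian scaling.

Compare $\theta'$ with the grid point nearest to $\hat\theta_{\rm gl}$. Asymptotic equicontinuity of $Z_N$ gives $G(\theta')\ge\max G-o_P(N^{1/3})$. For $\epsilon>0$, consider on $[-M,M]$ the functional
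$$F\mapsto\sup F-\sup_{|u-v|\ge\epsilon}\min\{F(u),F(v)\}.$$
It is continuous in the uniform norm and almost surely positive at $Z$. Hence two $o_P(1)$-maximisers of $Z_N$ in $[-M,M]$ are within $\epsilon$ with probability tending to one. Let $M\to\infty$. ∎

**Proof of Theorem 3.** There is a grid point $u\in[t-3h,t-h]$. Use it in the min–max formula:
$$\hat\mu_{\mathcal G}(t)\le\mu(t)+3\Gamma h+\max_{m\ge cNh}|S_m|/m,$$
where $S_m$ is the sum of the first $m$ errors to the right of $u$. Doob's inequality on dyadic ranges of $m$ bounds the second moment of the maximum by $C/(Nh)=Ch^2$. A grid point in $[t+h,t+3h]$ gives the symmetric lower bound. This proves the risk bound.

Now fix $x$ and take $a=\mu(t)+xh$, so that $\theta=t-xh/|\mu'(t)|+o(h)$. Let $U$ be the largest maximiser of $G$ on $\mathcal G$. Lemma 1 gives $U-\theta=O_P(h)$, and Lemma 2 gives $U-\hat\theta_{\rm gl}=o_P(h)$.

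The min–max formula gives the switch relation $\hat\mu_{\mathcal G}(t)\ge a\iff U\ge t$, and likewise for the global estimator. The law of $\mathbb Z$ is continuous. Hence the events $\{\hat\mu_{\mathcal G}(t)\ge a\}$ and $\{\hat\mu_{\rm gl}(t)\ge a\}$ agree with probability tending to one, and their probabilities tend to $P(|\mu'(t)|c_\infty\mathbb Z\ge x)$. This gives the limit law. Applying it to fine finite nets of values $x$ gives the equivalence.

Finally, a geometric grid around $t$ satisfies the hypothesis with $O(q\Lambda)$ cells. Each server sends its cell counts, and its cell sums rounded to multiples of $1/N$. This takes $O(\Lambda)$ expected bits per cell and changes every average by $O(N^{-1/2})=o(h)$. ∎

## 4. Two tools

In Sections 4 and 5, replace $Y_i$ by $Y_i-a$. Then $\mu(\theta)=0$ and $EY_i^2\le v:=\Gamma+\Gamma^2$.

The first tool localises $\theta$ from an arbitrary part of the data. Its precision is measured by a number of observations, so the part need not be regular. The clipping argument follows Catoni [11].

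**Lemma 3 (windows).** Let $0<d\le1$ and $\lambda\ge1$. From any subsample determined by the design, one can compute an interval $J(d,\lambda)$ such that, with probability at least $1-Ce^{-\lambda}$:

1. $J(d,\lambda)\supset[\theta-d,\theta+d]$;
2. $J(d,\lambda)$ contains at most $Cd^{-2}$ subsample points at distance greater than $2\Gamma\lambda d$ from $\theta$.

*Proof.* Index the subsample so that its covariates are $x_1<\dots<x_M$, and put $x_i=+\infty$ for $i>M$. Let $\chi$ denote clipping to $[-1,1]$. Set
$$W_i=\chi(dY_i)+\lambda d^2,\qquad m=\lceil2d^{-2}\rceil.$$
Let $\hat\imath\in\{0,\dots,M\}$ maximise the partial sum $W_1+\dots+W_i$. Take $x_{\hat\imath+m}$ as the right endpoint.

By enlarging $C$, we may assume $\lambda\ge2(\Gamma+v)$. The inequality $e^{\chi(y)}\le1+y+y^2$ gives
$$Ee^{\pm\chi(dY_i)}\le\exp(\pm d\mu(x_i)+vd^2).$$
Let $i_0$ and $i_1$ count the points at most $\theta+d$ and at most $\theta+2\Gamma\lambda d$, respectively. Then
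$$Ee^{-W_i}\le e^{-\lambda d^2/2}\quad(i\le i_0),\qquad Ee^{W_i}\le e^{-\lambda d^2/2}\quad(i>i_1).$$

If $\hat\imath\le i_0-m$, then a sum of at least $m$ consecutive $W_i$ ending at $i_0$ is nonpositive. If $\hat\imath\ge i_1+m$, then such a sum starting at $i_1+1$ is nonnegative. By the maximal inequality for nonnegative supermartingales, each event has probability at most $e^{-m\lambda d^2/2}\le e^{-\lambda}$.

Otherwise $i_0<\hat\imath+m<i_1+2m$, which gives both claims to the right of $\theta$. Define the left endpoint by the reflection $(x,Y)\mapsto(-x,-Y)$. ∎

The second tool combines importance sampling with stochastic rounding and Elias coding, as in gradient compression [12, 13].

**Lemma 4 (unbiased compression).** A server holds $T_1,\dots,T_K\in\mathbb R$, where $K\le N$. The server and the centre both know rates $\rho_k\in(0,1]$ and a step $\eta>0$. One message gives the centre independent unbiased estimates $\hat T_k$ with
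$$\operatorname{Var}\hat T_k\le\eta^2+C\,\mathbf 1\{\rho_k<1\}\rho_k^{-1}\Psi_k,\qquad \Psi_k=\eta^2+\min\{T_k^2,\Lambda\eta|T_k|\}. \tag{3}$$
For every sequence $\nu_k\ge0$ that is constant on each of $O(\Lambda)$ blocks of consecutive indices, the expected message length is at most
$$C\Lambda^2+C\sum_k\rho_k\big\{4^{-\nu_k}+(1+\nu_k)|T_k|/\eta\big\}. \tag{4}$$
The code does not depend on $(\nu_k)$.

*Proof.* Take independent shared uniform variables $U_k$, and set
$$\pi_k=\min\{1,\rho_k(1+|T_k|/(\Lambda\eta))\}.$$
If $U_k\le\pi_k$, round $\rho_kT_k/(\eta\pi_k)$ randomly and unbiasedly to an adjacent integer $Q_k$. Otherwise put $Q_k=0$. Let $\hat T_k=\eta Q_k/\rho_k$. Then $E\hat T_k=T_k$, $\ E|Q_k|=\rho_k|T_k|/\eta$, and
$$\operatorname{Var}\hat T_k\le T_k^2(\pi_k^{-1}-1)+\pi_k\eta^2/\rho_k^2.$$
For $\rho_k=1$ the right side is $\eta^2$. In general its first term is at most $\Psi_k/\rho_k$, and its second is at most $(\eta^2+\eta|T_k|)/\rho_k\le2\Psi_k/\rho_k$. This proves (3).

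Call $k$ *scheduled* if $U_k\le\rho_k$. The centre knows the scheduled indices. The message contains:

- the numbers of scheduled and unscheduled indices with $Q_k\ne0$;
- for each such scheduled index, its gap $g\ge1$ from the previous one within the scheduled list, using at most $1+2\log_2g$ bits;
- for each such unscheduled index, its address, using $O(\Lambda)$ bits;
- each nonzero $Q_k$, in signed unary.

The addresses and values cost at most $C\sum_k\rho_k|T_k|/\eta$ in expectation, because $\Lambda(\pi_k-\rho_k)\le\rho_k|T_k|/\eta$.

The first gap in each block costs $O(\Lambda)$. For the other gaps in a block with value $\nu$, use $\log g\le4^{-\nu}g+\nu\log4$. Those gaps sum to at most the number of scheduled indices in the block. Taking expectations gives (4). ∎

## 5. Proof of Theorem 1

### 5.1 The basic protocol

Let $L\Lambda^2\le B\le B_r$ and $1\le q\le\Lambda$. The following protocol is run either on the full sample or on one fold, with the same parameters in both cases.

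Each server splits its observations by odd and even covariate rank into two *twin sites*. Index the $2L$ sites by $\ell$. Every window of a site is computed from its twin's data, and so is independent of its own responses. The two sets of covariates interlace, so conclusion 2 of Lemma 3 also holds for the site's own points.

**Search interval.** In round 1, each site sends $J(w_0,3\Lambda)\cap[0,1]$, with endpoints rounded outwards to multiples of $1/N$. Let $J^*$ be the intersection of these intervals.

**Bins.** In round $j$, cut $(0,1]$ into $\lceil q/w_j\rceil$ equal bins $I_k$. Their width $\omega$ lies in $[w_j/(2q),w_j/q]$. Put
$$s=\sqrt{n\omega},\qquad\eta=s/q,\qquad p_j=(h/w_j)^3\le1.$$
By (1),
$$Lp_jw_{j-1}/w_j=B. \tag{5}$$
Let $T_{\ell k}$ be the sum of the responses of site $\ell$ in $I_k$. The sites send these sums by Lemma 4, with fresh independent randomness and the following rates.

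**Rates in round 1.** For $i\ge0$, let $J_{\ell i}=J(2^iw_0,4(i+1))$ if $2^iw_0\le1$, and let $J_{\ell i}=\mathbb R$ otherwise. Define
$$\kappa_{\ell k}=\min\{i\ge0:I_k\subset J_{\ell i'}\text{ for all }i'\ge i\},\qquad \rho_{\ell k}=\min\{1,qp_18^{-\kappa_{\ell k}}\}.$$
The site begins its message with the first and last bin contained in each window. These $O(\Lambda^2)$ bits tell the centre its rates.

**Rates in round $j\ge2$.** The centre has broadcast $J^*$ and its previous estimate $\theta_{j-1}$. Only bins contained in $J^*$ are sent, with
$$\rho_{\ell k}=\min\big\{1,\ qp_j\big(1+\operatorname{dist}(I_k,\theta_{j-1})/w_{j-1}\big)^{-2}\big\}.$$

**Estimate.** In each round, the centre forms the cumulative sums of $\sum_\ell\hat T_{\ell k}$ over the bins contained in $J^*$. It takes $\theta_j$ to be a bin endpoint maximising them, or $0$ if there is no such bin.

### 5.2 Common bounds

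Let $\mathcal S$ be the event that all windows defining $J^*$ satisfy the conclusions of Lemma 3. Then $P(\mathcal S^c)\le CN^{-2}$. On $\mathcal S$, their unrounded intersection contains at most $CLw_0^{-2}=CNw_0$ points further than $6\Gamma\Lambda w_0$ from $\theta$. Regularity therefore gives, on $\mathcal S$,
$$[\theta-w_0,\theta+w_0]\cap[0,1]\subset J^*\subset[\theta-R,\theta+R],\qquad R=C\Lambda w_0. \tag{6}$$

Let $z_k=\sup_{x\in I_k}|x-\theta|$. Write $T_{\ell k}=D_{\ell k}+\xi_{\ell k}$, where $D_{\ell k}=ET_{\ell k}$. If $z_k\le R$, then
$$\sum_\ell E\xi_{\ell k}^2\le CN\omega=CLs^2,\qquad\sum_\ell|D_{\ell k}|\le CN\omega R.$$
Since $B\ge\Lambda^{16}$,
$$\Lambda sR\le C\Lambda^2(w_1/w_0)^{1/2}=C\Lambda^2B^{-1/8}\le C.$$
Also $\min\{T^2,\Lambda\eta|T|\}\le4\xi^2+2\Lambda s|D|$, as one sees by comparing $|\xi|$ with $|D|$. With $\Psi_{\ell k}$ as in (3), these bounds and Cauchy–Schwarz give
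$$\sum_\ell E\Psi_{\ell k}\le CN\omega,\qquad\sum_\ell E|T_{\ell k}|\le CLs\qquad(z_k\le R). \tag{7}$$

In round 1, Lemma 3 gives $P(\kappa_{\ell k}>i)\le Ce^{-4i}$ whenever $2^iw_0\ge z_k$. Thus
$$E8^{\kappa_{\ell k}}\le C(1+z_k/w_0)^3. \tag{8}$$

### 5.3 The cost is at most $Cq^3B$

Windows, broadcasts and the first term of (4) cost $O(L\Lambda^2)=O(B)$ in total.

**Round 1.** Apply (4) with $\nu_k$ the least integer $\nu\ge0$ such that $z_k\le2^\nu w_0$. The set $\mathcal A_\nu=\{k:\nu_k=\nu\}$ has at most $C2^\nu w_0/\omega$ bins, which contain at most $CN2^\nu w_0$ points. By (5),
$$\sum_{\ell,k}\rho_{\ell k}4^{-\nu_k}\le CLqp_1w_0/\omega\le Cq^2B.$$

Let $m_{\ell k}$ count the points of site $\ell$ in $I_k$, and put $e_{\ell k}=E8^{-\kappa_{\ell k}}\le1$. We claim that
$$M_\nu:=\sum_\ell\sum_{k\in\mathcal A_\nu}e_{\ell k}m_{\ell k}\le C2^{-5\nu/4}Nw_0. \tag{9}$$
This is immediate for bounded $\nu$. For large $\nu$ with $\mathcal A_\nu\neq\emptyset$, take $i=\lfloor3\nu/4\rfloor$. Then $2^iw_0\le1$, and these bins lie at distance at least
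$$2^{\nu-2}w_0>8\Gamma(i+1)2^iw_0$$
from $\theta$. Now $8^{-\kappa_{\ell k}}\le8^{-i}+\mathbf 1\{I_k\subset J_{\ell i}\}$, so Lemma 3 gives
$$M_\nu\le C(8^{-i}+e^{-4i})N2^\nu w_0+CL4^{-i}w_0^{-2}.$$
This proves (9), since $Lw_0^{-2}=Nw_0$.

For $k\in\mathcal A_\nu$ we have $E|T_{\ell k}|\le C(\sqrt{m_{\ell k}}+2^\nu w_0m_{\ell k})$. The variables $\kappa_{\ell k}$ and $T_{\ell k}$ are independent. By Cauchy–Schwarz and (9),
$$\sum_\ell\sum_{k\in\mathcal A_\nu}E\big[8^{-\kappa_{\ell k}}|T_{\ell k}|\big]\le C\sqrt{M_\nu L2^\nu w_0/\omega}+C2^\nu w_0M_\nu\le C2^{-\nu/8}Lsw_0/\omega.$$
The last step uses $sw_0\le1$. Multiply by $qp_1(1+\nu)/\eta$ and sum over $\nu$. By (5), the result is at most $Cq^3B$.

**Round $j\ge2$.** For every value of $\theta_{j-1}$,
$$\sum_k\rho_{\ell k}\le Cqp_jw_{j-1}/\omega\le Cq^2B/L.$$
Apply (4) with $\nu_k=0$, conditionally on the data and earlier rounds. It then suffices to prove
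$$E\max_{I_k\subset J^*}\sum_\ell|T_{\ell k}|\le CLs. \tag{10}$$

There are at most $2R/\omega\le C\Lambda^2L^{1/3}\le CL$ bins with $z_k\le R$. For each of them, $\sum_\ell|T_{\ell k}|$ has mean at most $CLs$ and variance at most $CLs^2$. Their expected maximum is therefore at most $CLs+C\sqrt{L\cdot Ls^2}\le CLs$. This handles $\mathcal S$.

By Cauchy–Schwarz, the complement contributes at most $E[\mathbf 1_{\mathcal S^c}\sum_i|Y_i|]\le C\le CLs$. This proves (10).

### 5.4 A weak tail bound

We show by induction on $j$ that
$$P(|\theta_j-\theta|>xw_j)\le C/x\qquad(1\le j\le r). \tag{11}$$
Only $C_1\le x\le1/w_j$ needs proof. In this range $P(\mathcal S^c)\le C/x$.

For $I_k\subset J^*$, let $\mathsf v_k$ be the variance of $\sum_\ell\hat T_{\ell k}$ given the data and earlier rounds. For other bins put $\mathsf v_k=0$. Let $\mathcal E\subset\mathcal S$ be determined by the data and earlier rounds. Suppose $z\ge C_1w_j$ and
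$$E[\mathbf 1_{\mathcal E}\mathsf v_k]\le\gamma N\omega/p_j\quad\text{whenever }z_k\le\min\{2z,R\}. \tag{12}$$
Then
$$P\big(\mathcal E,\ z<|\theta_j-\theta|\le2z\big)\le C(1+\gamma)(w_j/z)^3. \tag{13}$$

To see this, let $u_0$ be an endpoint of a bin whose closure contains $\theta$. By (6), it is a candidate in the maximisation on $\mathcal S$. Outside the exceptional event of Lemma 1, the event in (13) forces the compression errors accumulated between $u_0$ and $\theta_j$ to have modulus at least $cNz^2$. Given the data and earlier rounds, these errors are independent and centred. At most $Cz/\omega$ bins are involved. Kolmogorov's inequality bounds the probability by $C\gamma Nz/(p_jN^2z^4)=C\gamma(w_j/z)^3$, which proves (13).

For $j=1$, take $\mathcal E=\mathcal S$. Independence of twins, together with (3), (7) and (8), gives
$$E\mathsf v_k\le C(1+z_k/w_0)^3N\omega/(qp_1)\qquad(z_k\le R). \tag{14}$$
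Only $z\le R=C\Lambda w_0$ matters, and $w_0/w_1\ge\Lambda^4$. Hence (12) holds with $\gamma=C(z/w_1)^2$.

For $j\ge2$, take $\mathcal E=\mathcal S\cap\{|\theta_{j-1}-\theta|\le xw_{j-1}\}$. By induction, $P(\mathcal E^c)\le C/x$. If $z\ge xw_j$ and $z_k\le2z$, then on $\mathcal E$,
$$\rho_{\ell k}^{-1}\le p_j^{-1}(1+x+2z/w_{j-1})^2\le Cp_j^{-1}(z/w_j)^2.$$
So (3) and (7) give (12) with $\gamma=C(z/w_j)^2$.

In both cases (13) is at most $Cw_j/z$. Summing over $z=2^ixw_j$, $i\ge0$, proves (11).

### 5.5 Completion of the proof

**Part (a).** Run the basic protocol with $q=1$ on the five folds in parallel, with independent randomness. Let $\bar\theta$ be the median of the five outputs. These outputs are independent given the design. If the median has error greater than $xw_r$, so do at least three of them. Thus (11) gives
$$P(|\bar\theta-\theta|>xw_r)\le Cx^{-3}. \tag{15}$$

**Part (b).** Take $B=B_r$, which is at least $L\Lambda^2$ by the assumption on $L$. Then $w_r=h$ and $p_r=1$. In parallel with the computation of $\bar\theta$, run the basic protocol on the full sample with parameter $q$. Call its output $\tilde\theta$, and put $y=\sqrt q/4\ge1$.

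For this run, let $\mathcal E=\mathcal S$ if $r=1$, and let $\mathcal E=\mathcal S\cap\{|\theta_{r-1}-\theta|\le yw_{r-1}\}$ otherwise. Then $P(\mathcal E^c)\le C/y$. In the last round,
$$E[\mathbf 1_{\mathcal E}\mathsf v_k]\le CN\omega/q\qquad(z_k\le2yh). \tag{16}$$
For $r=1$ this follows from (14), because $2yh\le w_0$. For $r\ge2$, these bins have rate $1$ on $\mathcal E$, because $(1+3y)^2\le q$. Hence $\mathsf v_k\le2L\eta^2=2N\omega/q^2$ there.

Use (13) for $z\le yh$, and use (11) for errors beyond $yh$. This gives
$$P(|\tilde\theta-\theta|>xh)\le Cx^{-3}+C/y. \tag{17}$$

Define $\hat\theta$ as the projection of $\tilde\theta$ onto $[\bar\theta-y^{1/3}h,\ \bar\theta+y^{1/3}h]$. Then
$$|\hat\theta-\theta|\le|\bar\theta-\theta|+\min\{|\tilde\theta-\theta|,\ y^{1/3}h\}.$$
The minimum can exceed $xh$ only if $1/y<x^{-3}$. So (15) and (17) give the required tail bound. The total cost is at most $Cq^3B_r$.

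Now let $q\to\infty$ under Assumption B. Both $\bar\theta-\theta$ and $\tilde\theta-\theta$ are $O_P(h)$, so $P(\hat\theta\ne\tilde\theta)\to0$.

By (16) and Kolmogorov's inequality, the compression errors accumulated from $u_0$ are uniformly $O_P(\sqrt{Nh/q})=o_P(N^{1/3})$ within any fixed multiple of $h$ from $\theta$. By (6), with probability tending to one the candidate grid covers this neighbourhood with mesh at most $h/q$. Lemma 2 gives $\hat\theta-\hat\theta_{\rm gl}=o_P(h)$ and the limit law.

The cubic tail bounds for $\hat\theta$ and $\hat\theta_{\rm gl}$ make $h^{-2}(\hat\theta-\hat\theta_{\rm gl})^2$ uniformly integrable. Its expectation therefore tends to zero. ∎

## 6. Proof of Theorem 2

Write $H^2(P,Q)=\sum(\sqrt p-\sqrt q)^2$. We use $\mathrm{TV}\le H$, $\ H^2\le\chi^2$, and subadditivity of $H^2$ over products.

### 6.1 One server

The next lemma extends the Gaussian information bound used in [14]. Here the base distribution may depend on which perturbation is being tested.

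**Lemma 5.** Let $\psi$ be a vector with $|\psi|=\beta\le1$, and let $b_1,\dots,b_K\in[-1,1]$. Let $g_1,\dots,g_K$ be orthogonal, with $|g_k|\le\delta$ and $K\delta^2\le1$. Set
$$P=N(m,I),\quad P_\pm=N(m\pm\psi,I),\quad P_k=N(m+b_k\psi,I),\quad Q_k=N(m+b_k\psi+g_k,I).$$
For any prefix-free code $M=M(Y)$, with length $|M|$, the laws of $M$ satisfy
$$\sum_kH^2(P_k^M,Q_k^M)\le C\delta^2\Big(1+\min\big\{E_+|M|+E_-|M|,\ E_P|M|+K\beta^2\big\}\Big),$$
where $C$ is absolute.

*Proof.* Take $m=0$. Write $\psi=\beta\mathbf e$ with $|\mathbf e|=1$, and write $Y=Z\mathbf e+Y'$ with $Y'\perp\mathbf e$. Then
$$\frac{dQ_k}{dP_k}-1=\langle g_k,Y'\rangle+\langle g_k,\mathbf e\rangle(Z-b_k\beta)+R_k,$$
where $E_kR_k^2=e^{|g_k|^2}-1-|g_k|^2\le\delta^4$.

The divergence $\chi^2(Q_k^M,P_k^M)$ is the second moment, under $P_k$, of the conditional expectation of this expression given $M$. Summed over $k$, the last two terms contribute at most a constant times
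$$\sum_k\langle g_k,\mathbf e\rangle^2+K\delta^4\le2\delta^2.$$

For the first term, condition also on $Z$ and use Jensen's inequality. The law of $Y'$ given $Z$ is the same under $P$, $P_\pm$ and every $P_k$. So we may define, under all of them at once,
$$\zeta=E[Y'\mid M,Z],\qquad F_k(Z)=E[\langle g_k,\zeta\rangle^2\mid Z]\le\delta^2.$$
It remains to bound $\sum_kE_kF_k(Z)$.

For a standard Gaussian $Y'$ and an event $A$, Jensen's inequality gives $\exp\langle u,E[Y'\mid A]\rangle\le e^{|u|^2/2}/P(A)$. Taking $u=E[Y'\mid A]$ yields $|E[Y'\mid A]|^2\le2\log(1/P(A))$. Apply this given $Z$. Since entropy is at most expected code length,
$$\sum_kF_k(Z)\le\delta^2E[|\zeta|^2\mid Z]\le2\delta^2E[\,|M|\mid Z].$$

The first bound in the minimum now follows from
$$\frac{dP_k}{dP}\le e^{\beta|Z|}\le e^{1/2}\Big(\frac{dP_+}{dP}+\frac{dP_-}{dP}\Big).$$
For the second, use $dP_k/dP\le e$ on $\{\beta|Z|\le1\}$. On the complement, use $F_k\le\delta^2$ and $P_k(\beta|Z|>1)\le2\beta^2$. ∎

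### 6.2 A nested family

Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$, vanishes outside $(-1,1)$, and has $|\phi'|\le4$. Let $\alpha\le1/(8(r+1))$ be a small constant, chosen below. Put $\mu_0(x)=1/2-x$.

The two functions $\mu_0\pm\alpha h\,\phi((x-1/2)/h)$ have zeros $2\alpha h$ apart. Their full-data laws have Kullback–Leibler divergence at most $4\alpha^2$. Pinsker's inequality and the two-point method give the lower bound $\alpha h$. This proves the theorem when $B>B_r$, and also when $L$ is bounded, since $w_r\le L^{1/3}h$.

So assume $L\le B\le B_r$, with $L$ large in terms of $r$ and $\alpha$. By (1), $w_j\le\alpha w_{j-1}$. Let $V_0,\dots,V_r$ be independent, with

- $V_j$ uniform on the integer multiples of $2w_{j+1}$ in $[-\alpha w_j,\alpha w_j]$, for $j<r$;
- $V_r$ uniform on $\{-\alpha w_r,\alpha w_r\}$.

Starting from $c_0=1/2$, define
$$\mu_{j+1}(x)=\mu_j(x)+V_j\,\phi\big((x-c_j)/w_j\big),\qquad c_{j+1}=c_j+V_j.$$
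By induction, $\mu_{j+1}(x)=c_{j+1}-x$ whenever $|x-c_j|\le w_j/2$. So $c_j$ is the zero of $\mu_j$. All these functions belong to $\mathcal M$.

Let $\Pi_i$ consist of all covariates, all protocol randomness, and the messages of the first $i$ rounds. Write $\mathcal L_j$ for a law under $\mu_j$, and define
$$\tau_j=E_V\,\mathrm{TV}\big(\mathcal L_j(\Pi_j),\mathcal L_{j+1}(\Pi_j)\big).$$
Clearly $\tau_0=0$. We shall prove, with an absolute constant $C$, that
$$\tau_j\le r\big(\tau_{j-1}+C\sqrt\alpha+CL^{-1/2}\big)\qquad(1\le j\le r). \tag{18}$$

Given (18), choose $\alpha$ small and then $L$ large, so that $\tau_r\le1/4$. The two choices of $V_r$ give zeros $2\alpha w_r$ apart. By the triangle inequality, their transcript laws are at average total variation distance at most $2\tau_r\le1/2$. Under the prior, every estimator therefore has error at least $\alpha w_r$ with probability at least $1/4$. This proves the theorem.

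### 6.3 Proof of (18)

This is a round-elimination argument in the spirit of [15]. It uses the rectangle property of protocols, as in [16]. Constants in this subsection are absolute.

Since $nh\ge\Lambda$, Chernoff's bound on cells of length at most $h$ shows the following. With probability at least $1-1/N$, every server has at most $Cn|I|$ points in every interval $I$ of length at least $h$. We restrict to such covariates. The remainder is absorbed by $CL^{-1/2}$.

**Step 1: change the law of the past.** For $1\le i\le j$, let $d_i(\Pi_{i-1})\in[0,1]$ be the total variation distance between the conditional laws of the round-$i$ messages under $\mu_j$ and under $\mu_{j+1}$. Coupling round by round gives
$$\tau_j\le\sum_{i\le j}E_VE_{\mu_j}d_i\le j\tau_{j-1}+\sum_{i\le j}E_VE_{\mu_{j-1}}d_i. \tag{19}$$
The second inequality uses $i-1\le j-1$. In the last expectation, the law of the data does not depend on $V_{j-1}$.

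**Step 2: the Gaussian parameters.** Fix the covariates, the protocol randomness, and all the $V$'s except $V_{j-1}$. The latter takes $K$ values $v$, where
$$\frac{\alpha w_{j-1}}{2w_j}\le K\le\frac{2\alpha w_{j-1}}{w_j}.$$
For one server, let $P$, $P_v$ and $Q_v$ be the laws of its response vector under $\mu_{j-1}$, $\mu_j$ and $\mu_{j+1}$. They have the form in Lemma 5, with $b_v=v/(\alpha w_{j-1})$. The coordinates of $\psi$ and $g_v$ at a covariate $x$ are
$$\alpha w_{j-1}\phi\Big(\frac{x-c_{j-1}}{w_{j-1}}\Big)\qquad\text{and}\qquad V_j\phi\Big(\frac{x-c_{j-1}-v}{w_j}\Big).$$
The $g_v$ have disjoint supports. We have $\beta^2\le C\alpha^2nw_{j-1}^3$, and may take $\delta^2=C\alpha^2nw_j^3$. For small $\alpha$, (1) gives
$$\beta\le1,\qquad K\delta^2\le1,\qquad\delta^2/K\le C\alpha/B. \tag{20}$$
If $j\ge2$, then $nw_{j-1}^3\le B^{-3/4}$ and $K\le L^{1/3}$. In that case also
$$\beta^2\le CL^{-3/4},\qquad K\beta^2\le C. \tag{21}$$

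**Step 3: separate the servers.** The set of responses producing a given past transcript is a product $\prod_\ell A_\ell$. Conditionally on the past, the servers are therefore independent, and server $\ell$ has its law conditioned on $A_\ell$.

Let $H_{\ell,v}$ be the Hellinger distance between the laws of its round-$i$ message under $P_v(\cdot\mid A_\ell)$ and $Q_v(\cdot\mid A_\ell)$. Call $\ell$ *bad* if $P(A_\ell)>2P_v(A_\ell)$. Then
$$d_i\le\mathbf 1\{\text{some server is bad}\}+\Big(\sum_\ell H_{\ell,v}^2\mathbf 1\{\ell\text{ is not bad}\}\Big)^{1/2}. \tag{22}$$

Freeze the responses of all servers other than $\ell$. The concatenation $M_\ell$ of its first $i$ messages is then a prefix-free function of its own responses, and this function does not depend on $v$. Its first $i-1$ messages partition its response space into the sets $A_\ell$ that can occur.

If $j=1$, the past has no messages and no server is bad. If $j\ge2$, Markov's and Jensen's inequalities give
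$$P(\ell\text{ is bad})\le16E_P(dP_v/dP-1)^4\le C\beta^4.$$
By (21), the probability under $\mu_{j-1}$ that some server is bad is at most $CL^{-1/2}$.

For nonzero vectors $x,y$ we have $|x|\,\big|x/|x|-y/|y|\big|\le2|x-y|$. Apply this, within each cell $A$ of the partition, to the square roots of the message probabilities. It gives
$$E_P\big[H_{\ell,v}^2\mathbf 1\{\ell\text{ is not bad}\}\big]\le2\sum_AP_v(A)H_{\ell,v}^2(A)\le8H^2(P_v^{M_\ell},Q_v^{M_\ell}). \tag{23}$$

**Step 4: use the budget.** Average (23) over $v$ and apply Lemma 5. Then integrate over the frozen quantities, with the other servers' responses drawn under $\mu_{j-1}$, and sum over $\ell$.

If $j=1$, use the first bound of Lemma 5. Here $M_\ell$ is a first-round message and does not depend on other servers. The laws $P_\pm$ correspond to the two functions $\mu_0\pm\alpha w_0\phi((x-c_0)/w_0)$, which lie in $\mathcal M$. The expected lengths therefore sum to at most $2B$.

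If $j\ge2$, use the second bound and (21). All responses are now drawn under $\mu_{j-1}$, so the expected lengths sum to at most $B$.

In both cases, (20) and $L\le B$ give
$$E_VE_{\mu_{j-1}}\sum_\ell H_{\ell,v}^2\mathbf 1\{\ell\text{ is not bad}\}\le C\frac{\delta^2}{K}(L+B)\le C\alpha.$$
By (22) and Jensen's inequality, $E_VE_{\mu_{j-1}}d_i\le C\sqrt\alpha+CL^{-1/2}$. Substituting in (19) proves (18). ∎
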